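# Exactly solvable ultra-high-frequency chaos with arbitrary switching latency

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a two-loop, piecewise-linear chaotic oscillator that is exactly solvable for any carrier frequency and any latency of its switching electronics. A gated analog delay loop stores a train of carrier pulses, and a clocked digital loop subtracts a one-bit estimate of each quadrature of each pulse. The waveform is a linear convolution of the symbols with orthogonal basis functions. Its matched filter is causal, has no intersymbol interference, and attains exactly the error rate of binary phase-shift keying. At round-trip gain two, the oscillator generates two independent bits per clock period, the most its comparators allow. For gains between one and two, we prove that the chaos survives small gate leakage, dispersion, reflections and mistuning, with a tolerance independent of the latency. The entropy of the symbols then equals the sum of the positive Lyapunov exponents. All results are analytical.

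> Solvable chaotic oscillators are attractive for radar and communications because a binary sequence specifies their waveform and a simple filter recovers that sequence from noise. Their speed is limited by the time the switch takes to respond. Cohen, Rontani and Gauthier reached gigahertz frequencies by hiding this latency in a delay line, but their system lost the exact solution and the matched filter. We show that a modified two-loop design has both, and that it produces information at a rate that does not depend on the latency.

## I. Introduction

A hybrid oscillator is called *solvable* when its waveform can be written as

$$o(t)=\sum_m s_m\,Q(t-m\Delta), \tag{1}$$

where the symbols $s_m$ are its switching states, $\Delta$ is the symbol period, and $Q$ is a fixed basis function. Corron, Blakely and Stahl built such an oscillator at audio frequencies and derived its matched filter [1]. The translates of their basis function are not orthogonal, so the filter output contains intersymbol interference. A simpler filter suited to high speeds loses a further 2 dB in a radar correlation [2].

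These oscillators require the switch to respond in much less than a symbol period. Faster circuits have been developed for frequencies up to about 2 MHz [3]. Tseng decoupled the symbol rate from the oscillation frequency, which permits a fast carrier with slow switching [4]. The symbol rate is still limited by the switch. The difficulty is that a disturbance in the oscillator of Ref. [1] doubles every symbol period. It therefore grows by $2^{L/\Delta}$ before any controller with latency $L$ can react.

Cohen, Rontani and Gauthier [5] obtained ultra-high-frequency (UHF) piecewise-linear dynamics from an analog delay loop whose gain is switched by a second, digital loop. They reported a positive Lyapunov exponent, observed that the digital signal partitions a return map, and left the matched filter open. Appendix A identifies two obstacles in that design. The average used to estimate the exponent telescopes and cannot have a positive limit. A symmetry of the model also prevents any linear receiver from recovering the digital signal on all solutions.

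We keep the two loops and the band-pass filter of Ref. [5] but change their roles. A clock switches the gain, and the digital signal is subtracted from the analog one. For a loop that holds $N$ pulses and allows a latency of $(N-1)\Delta$, we prove two results.

- **Theorem 1.** The ideal loop is solvable with orthogonal basis functions. At gain two it attains both the maximal entropy rate and the minimal bit-error rate.
- **Theorem 2.** Every sufficiently nearby loop is bounded and solvable, and its entropy equals the sum of its $2N$ positive Lyapunov exponents. The allowed imperfection does not depend on $N$.

To our knowledge, no earlier solvable oscillator has been shown to tolerate a latency of arbitrarily many symbol periods.

Several ingredients are known. A clocked solvable oscillator appears in Ref. [6]. Pulsing a delay loop turns it into a set of maps, which are coupled by the tail of the filter response unless the pulses are widely spaced [7]. Pipelined converters run shift maps in parallel, with one sample-and-hold stage per map [8]. Drake and Williams wrote the shift map as noncausally filtered Bernoulli noise [9], and Lyapunov spectra of delayed Bernoulli maps were obtained in Ref. [10]. Our lower bound on the entropy is the volume argument of data-rate theory [11], and our upper bound adapts the multiplicity method of Buzzi [12,13].

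We first describe the two loops. We then solve the full system and construct its matched filter. Finally, we treat a non-ideal model, with the proofs given in the appendices.

## II. Gated Analog Feedback Loop

The analog loop contains a second-order band-pass filter, a short cancelling tap, a delay line, and a gate of gain $g(t)$:

$$\dot v_0+2a\,v_0+(a^2+\Omega^2)\int v_0\,dt=2a\,w, \tag{2}$$

$$v(t)=v_0(t)-e^{-a\Delta}v_0(t-\Delta), \tag{3}$$

$$w(t)=g(t)\,v(t-\tau)-u(t). \tag{4}$$

Here $w$ is the filter input and $u$ comes from the digital loop. The impulse response of Eq. (2) is $\mathrm{Re}[c\,e^{\mu t}]$, where $\mu=-a+i\Omega$ and $c=2a(1+ia/\Omega)$. We impose four design conditions.

- **D1.** $\Omega\Delta$ is a multiple of $2\pi$.
- **D2.** The gate is bounded and $\Delta$-periodic, vanishes for $W<t<\Delta$, and satisfies $\int_0^W g(t)e^{-2i\Omega t}dt=0$.
- **D3.** $\tau=N\Delta-\delta$, with an integer $N\ge2$ and $W\le\delta\le\Delta-W$.
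- **D4.** The round-trip gain $G=\tfrac12 c\,e^{\mu\delta}\int_0^W g\,dt$ is real, with $1<G\le2$.

The gate need not switch abruptly. A rectangle of width $\pi/\Omega$, convolved with any sufficiently short smoothing pulse, satisfies D2.

By D1, $e^{\mu\Delta}=e^{-a\Delta}$. The tap in Eq. (3) therefore cancels the ringing of the filter after a time $\Delta$, as in posicast control [14]. It follows that

$$v(t)=\int_0^\Delta \mathrm{Re}[c\,e^{\mu t'}]\,w(t-t')\,dt'. \tag{5}$$

We divide time into slots and write $w_n(t)=w(n\Delta+t)$ for $0\le t<\Delta$. We call $[0,W]$ the *window* and define the complex amplitude

$$z_n=\int_0^W e^{-\mu t}w_n(t)\,dt .$$

Suppose that every $w_n$ is supported in the window. For $W\le t\le\Delta$, the integral in Eq. (5) then covers all of pulse $n$ and no other pulse, so

$$v(n\Delta+t)=\mathrm{Re}[c\,e^{\mu t}z_n]. \tag{6}$$

By D3, this is the only part of $v$ that reaches the open gate. The gate output $f(t)=g(t)v(t-\tau)$ in slot $n+N$ is

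$$f_{n+N}(t)=g(t)\,\mathrm{Re}[c\,e^{\mu(t+\delta)}z_n]. \tag{7}$$

By D2 and D4, its complex amplitude is

$$\tfrac12 c\,e^{\mu\delta}z_n\int_0^W g\,dt+\tfrac12\overline{c\,e^{\mu\delta}z_n}\int_0^W g\,e^{-2i\Omega t}dt=G z_n. \tag{8}$$

Each pulse thus returns multiplied by $G$, with no coupling to its neighbors. We have made no narrow-band approximation.

It is convenient to use real coordinates. By Eq. (8), the real-linear map $z\mapsto G^{-1}g(t)\,\mathrm{Re}[c\,e^{\mu(t+\delta)}z]$ is injective. We can therefore choose a real basis $e_1,e_2$ of $\mathbb C$ whose images $\psi_1,\psi_2$ are orthogonal and have the same energy $E=\int\psi_i^2\,dt$. We extend $\psi_i$ by zero outside the window. Write

$$z_n=y_n^{(1)}e_1+y_n^{(2)}e_2,\qquad y_n=\Phi w_n\in\mathbb R^2,\qquad \Psi y=y^{(1)}\psi_1+y^{(2)}\psi_2 .$$

Equations (7) and (8) become

$$f_{n+N}=G\,\Psi y_n,\qquad \Phi\Psi=\mathrm{id}. \tag{9}$$

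Throughout, $|\cdot|$ is the maximum norm on vectors, and slot signals carry the $L^2$ norm.

## III. Digital Feedback Loop

The two functions $\mathrm{Re}[c\,e^{\mu t}e_i]$ are linearly independent on $[W,\Delta]$. By Eq. (6), integrating $v$ against the two dual weight functions returns $y_n$. Two clocked comparators then produce

$$s_n=\mathrm{sgn}\,y_n\in\{-1,1\}^2, \tag{10}$$

with the convention $\mathrm{sgn}\,0=1$. The symbols are injected when the same pulse comes around again:

$$u_{n+N}=Ps_n=s_n^{(1)}p_1+s_n^{(2)}p_2 . \tag{11}$$

Here $p_1,p_2$ are any square-integrable bursts supported in the window with $\Phi P=\mathrm{id}$. One choice is $p_i=\psi_i$.

The readout of slot $n$ ends at time $(n+1)\Delta$, and its result is first needed at $(n+N)\Delta$. The digital loop may therefore have any latency

$$L\le(N-1)\Delta . \tag{12}$$

It must deliver one pair of decisions per clock period, which slow comparators can do in rotation. The instability is shared among $2N$ modes, and each grows by at most a factor of two during the latency.

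As an example, take $\Omega/2\pi=2$ GHz and $a/\pi=0.56$ GHz, close to the filter fitted in Ref. [5]. Let $\Delta=1$ ns, and let the gate be a 0.25-ns rectangle of height $g_0$ smoothed over 0.2 ns, so that $W=0.45$ ns. The choice

$$\delta=\frac{2\pi-\arctan(a/\Omega)}{\Omega}\approx0.489\ \text{ns}$$

satisfies D3 and makes $G\approx0.188\,g_0$ real. Hence $G=2$ requires $g_0\approx10.6$. With $N=41$, the delay is about 40.5 ns, as in Ref. [5], and the allowed latency is 40 ns. The total latency measured there is about 13 ns.

## IV. Full System Results

We start the loop with a *seed*: $w_n=\Psi y_n$ with $|y_n|\le1$ for $0\le n<N$, and $w_n=s_n=0$ for $n<0$. The comparators act for $n\ge0$, and Eq. (4) holds for $t\ge N\Delta$.

The transmitted waveform is a two-tap combination of the gate output,

$$o(t)=f(t)-G^{-1}f(t-N\Delta). \tag{13}$$

The receiver sees $o(t)$ plus white Gaussian noise of two-sided spectral density $\mathcal N_0/2$. It correlates slot $n+N$ with $\psi_i/E$, for $i=1,2$, to obtain a vector $\hat b_n$. It then applies the stable, causal recursion

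$$\xi_n=G^{-1}\xi_{n-N}+\hat b_{n-N}-G^{-1}\hat b_n . \tag{14}$$

Finally, we define

$$Q_i(t)=\sum_{j\ge-1}\alpha_j\,\psi_i\big(t+(j-1)N\Delta\big), \tag{15}$$

where $\alpha_{-1}=-G^{-1}$ and $\alpha_j=(1-G^{-2})G^{-j}$ for $j\ge0$.

**Theorem 1.** *Assume D1–D4. The following statements hold for every $N\ge2$.*

*(a) For every seed and all $n\ge0$, we have $|y_n|\le1$ and*

$$y_{n+N}=Gy_n-s_n,\qquad y_n=\sum_{j\ge0}G^{-j-1}s_{n+jN}. \tag{16}$$

*(b) For $t\ge2N\Delta$,*

$$o(t)=\sum_{m\ge0}\sum_{i=1}^2 s_m^{(i)}\,Q_i(t-m\Delta). \tag{17}$$

*The functions $Q_i(t-m\Delta)$ are mutually orthogonal, and each has energy $E$.*

*(c) Equation (14) is the matched filter. In steady state, $\xi_n$ equals $s_{n-N}$ plus white Gaussian noise, and the error probability of each bit is*

$$P_{\rm e}=\tfrac12\,\mathrm{erfc}\sqrt{E/\mathcal N_0}. \tag{18}$$

*(d) Let $G=2$. For a uniformly distributed seed, all the bits $s_n^{(i)}$ are independent and fair, and no receiver improves on Eq. (18). For almost every seed, the time-averaged autocorrelation of $o$ vanishes at every lag of magnitude at least $W$.*

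### A. Return map and exact solution

*Proof of (a).* The gate and the bursts keep each $w_n$ in its window. Equations (4), (9) and (11) give $w_{n+N}=G\Psi y_n-Ps_n$. Applying $\Phi$ gives the recursion in Eq. (16). For $G\le2$, the map $y\mapsto Gy-\mathrm{sgn}\,y$ sends $[-1,1]$ into itself. We may therefore iterate $y_n=G^{-1}(s_n+y_{n+N})$, and the remainder tends to zero. ∎

The return map consists of $2N$ independent shift maps, each with Lyapunov exponent $(\ln G)/(N\Delta)$. The symbols determine the state, so the partition defined by the comparators is generating.

*Proof of (b).* For $n\ge N$, Eqs. (9) and (13) give $o_{n+N}=\Psi b_n$ with $b_n=Gy_n-y_{n-N}$. Substituting Eq. (16),

$$b_n=\sum_{j\ge-1}\alpha_j\,s_{n+jN}.$$

Collecting the terms that contain $s_m$ gives Eq. (17). The coefficients satisfy

$$\sum_j\alpha_j^2=G^{-2}+(1-G^{-2})=1,$$

$$\sum_j\alpha_j\alpha_{j+k}=-(1-G^{-2})G^{-k}+(1-G^{-2})G^{-k}=0\qquad(k\ge1). \tag{19}$$

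The pulses $\psi_i(t-m\Delta)$ are mutually orthogonal with energy $E$. By Eq. (19), so are the functions $Q_i(t-m\Delta)$. ∎

### B. Matched filter and correlations

*Proof of (c).* Let $D$ denote a delay of $N$ slots. The transfer function of Eq. (14) is

$$\frac{D-G^{-1}}{1-G^{-1}D}=\sum_{j\ge-1}\alpha_jD^{j+1}.$$

Thus, up to a transient of order $G^{-n/N}$, the output $\xi_n^{(i)}$ is the correlation of the received signal with $Q_i(t-(n-N)\Delta)/E$. By part (b), the signal contributes exactly $s_{n-N}^{(i)}$. The noise contributions are independent Gaussians of variance $\mathcal N_0/(2E)$, which gives Eq. (18). ∎

*Proof of (d).* For $G=2$, Eq. (16) is the binary expansion of each of the $2N$ seed coordinates. The digits of independent uniform variables are independent and fair.

A receiver that is told all the other bits must still decide between the equally likely signals $\pm Q_i$. The minimum error probability for that decision is Eq. (18).

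By Eq. (19), the variables $b_n^{(i)}$ are uncorrelated, with zero mean and unit variance. Apply the ergodic theorem to the countably many products $b_n^{(i)}b_{n+k}^{(i')}$. For almost every seed and every lag $t'$, we obtain

$$\lim_{T\to\infty}\frac1T\int_0^T o(t)\,o(t+t')\,dt=\frac1\Delta\sum_i\int\psi_i(t)\,\psi_i(t+t')\,dt .$$

The right side vanishes for $|t'|\ge W$. ∎

The example of Sec. III therefore produces 2 Gbit/s, or 80 bits during one latency interval. Its output has no correlation peak at the loop delay, where such a peak would appear as a false radar target.

## V. Non-ideal Physical Model

A real gate leaks, a real cable disperses and reflects, and D1–D4 hold only approximately. The pulses then interact, and the reduction to Eq. (16) fails. We now treat the resulting infinite-dimensional system.

### A. Model

We allow the general clock-periodic linear loop

$$w_n=\sum_{j\ge1}\big(K_jw_{n-j}-U_js_{n-j}\big), \tag{20}$$

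$$s_n=\mathrm{sgn}\,r_n,\qquad r_n=\sum_{j\ge0}C_jw_{n-j}-\theta . \tag{21}$$

The operators $K_j$ describe the analog path, $U_j$ the injection, and $C_j$ the readout. The vector $\theta$ contains the comparator offsets. We assume that each $K_j$ is compact on $L^2[0,\Delta]$, and that the norms of all three families decay exponentially in $j$.

The ideal system has this form, with operators $K_j^0,U_j^0,C_j^0$ and $\theta=0$. We measure the imperfection by

$$\varepsilon=|\theta|+\sum_j\big(\|K_j-K_j^0\|+\|U_j-U_j^0\|+\|C_j-C_j^0\|\big). \tag{22}$$

Operator norms are taken on the complexified spaces.

To interpret Eq. (22), let $k$ be the impulse response of the ideal filter, tap and cable together. Let $\tilde k$ and $\tilde g$ be the actual response and gate. Assume that $\tilde k$ is bounded, decays exponentially, and vanishes for $t<\Delta$. Then $K_j$ has the bounded kernel $\tilde g(t)\tilde k(j\Delta+t-t')$ and is compact. Young's inequality gives

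$$\sum_j\|K_j-K_j^0\|\le2\|\tilde g-g\|_\infty\|k\|_1+2\|\tilde g\|_\infty\|\tilde k-k\|_1 .$$

Small leakage, reflections, dispersion, and errors in gain, frequency or delay therefore make this sum small. The bound does not involve $N$.

### B. Bounded chaos and its entropy

Fix $1<G<2$ and define

$$\kappa=1+\sum_j\big(\|K_j^0\|+\|C_j^0\|\big),\qquad R=2\|\Psi\|+\|P\|+1,\qquad \eta=2\kappa\|\Phi\|\|\Psi\|\,\varepsilon,$$

$$\varepsilon_0=\frac1\kappa\min\left\{\frac{2/G-1}{(2+\|\Phi\|)R},\ \frac{1-1/G}{4\|\Phi\|\|\Psi\|}\right\}. \tag{23}$$

Changing $N$ only shifts the indices of $K_j^0$ and $U_j^0$, so $\kappa$, $R$ and $\varepsilon_0$ are independent of $N$. For $\varepsilon\le\varepsilon_0$, we have

$$\kappa\varepsilon R\le\tfrac12,\qquad G(1-\eta)>1. \tag{24}$$

The clock fixes the switching times. Away from the thresholds, the linearized dynamics is therefore Eq. (20) with $s=0$. Its multipliers $\lambda$ over one clock period give the Lyapunov exponents $(\ln|\lambda|)/\Delta$. We use the same seeds as in Sec. IV and continue to write $y_n=\Phi w_n$.

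**Theorem 2.** *Let $1<G<2$ and $\varepsilon\le\varepsilon_0$. The following statements hold for every $N\ge2$.*

*(a) Every seed gives $|y_n|\le2/G$ and $\|w_n\|\le R$ for all $n$.*

*(b) Without noise, the unchanged receiver satisfies $\limsup_n|\xi_n-s_{n-N}|\le C\varepsilon$, where $C$ is independent of $N$.*

*(c) No multiplier lies on the unit circle. Exactly $2N$ lie outside it, counted with algebraic multiplicity, and each of these satisfies $|\lambda^N-G|\le\eta G$.*

*(d) Up to an exponentially decaying transient, $w$ is a linear convolution of the symbols with two fixed basis functions. These decay exponentially in both directions of time.*

*(e) Let $h=\sum_{|\lambda|>1}\ln|\lambda|$, and let $\mathcal W_n$ be the number of words $(s_0,\dots,s_{n-1})$ produced by all seeds. For any bounded probability density of seeds, let $H_n$ be the Shannon entropy of this word and $\pi_n$ the probability of the likeliest word. Then*

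$$\lim_{n\to\infty}\frac{\ln\mathcal W_n}{n}=\lim_{n\to\infty}\frac{H_n}{n}=\lim_{n\to\infty}\frac{-\ln\pi_n}{n}=h, \tag{25}$$

*and*

$$2\ln[G(1-\eta)]\le h\le2\ln[G(1+\eta)]. \tag{26}$$

Parts (a) and (b) are proved in Appendix B, parts (c) and (d) in Appendix C, and part (e) in Appendix D.

Part (a) bounds $v$ independently of $N$, so a small enough injection level keeps the amplifier linear. Part (e) excludes stable periodic windows among the seeded solutions. Taking $G$ near two and $\varepsilon$ small brings $h$ arbitrarily close to the ceiling $2\ln2$, uniformly in the latency.

Equation (25) is not automatic, because discontinuities can make the entropy of a piecewise-affine map exceed its expansion rate [13]. Together with part (c), it also proves for this family the scaling seen numerically in long-delay systems [15]. The number of positive exponents grows in proportion to the delay, while the entropy rate stays within fixed positive bounds.

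## VI. Conclusions and Future Directions

We have given a UHF two-loop oscillator with an exact solution, a generating partition and an optimal matched filter. Its entropy rate is set by the clock and is independent of the switching latency. Boundedness, solvability and the entropy formula persist under small imperfections, with one tolerance for all delays.

The results concern a model, and we have neither built nor simulated the circuit. Unlike the device of Ref. [5], the design needs a clock locked to the carrier and a gate that opens within a fraction of the symbol period. The tolerance in Eq. (23) is a worst-case sufficient bound. It applies to absolute errors, so a longer cable must be held to a smaller relative error. Exact independence of the bits requires $G=2$, where there is no margin against overflow, so hardware should operate slightly below this value.

Two questions remain open: whether the non-ideal loop is mixing, and whether the clock can be removed without losing the exact solution.

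## Appendix A: Two Limits of Gain Switching

In Ref. [5], the maxima of the waveform obey $v_{n+T}=g_nv_n$, and the Lyapunov exponent is estimated by the average of $\ln g_n$. For $n\ge T$,

$$\frac1n\sum_{j=0}^{n-1}\ln g_j=\frac1n\sum_{j=0}^{T-1}\ln\frac{v_{n+j}}{v_j}.$$

If the maxima are positive and bounded, the upper limit of this average is at most zero. If they are also bounded away from zero, the limit is zero. This does not show that the device is regular, since the average omits the sensitivity of the switching times. It shows that this estimate cannot establish chaos.

Next, the analog equation of that model is linear in $v$, and its control loop depends only on $|v|$. Hence $v$ and $-v$ are solutions with the same digital signal. Suppose that a linear functional $\Lambda$ and a threshold $\theta_0$ recovered the digital state at a given time on all solutions. A solution in the high state would give $\pm\Lambda(v)>\theta_0$, so $\theta_0<0$. A solution in the low state would give $\pm\Lambda(v)\le\theta_0$, so $\theta_0\ge0$. No such receiver exists.

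## Appendix B: Bounded Operation and Symbol Recovery

Let $\Pi$ restrict a slot signal to the window, and let $\Pi^\perp=\mathrm{id}-\Pi$. Sections II and III show that

$$\Pi^\perp K_j^0=0,\qquad \Pi^\perp U_j^0=0,$$

$$K_j^0\Pi=\delta_{jN}\,G\Psi\Phi,\qquad U_j^0=\delta_{jN}P,\qquad C_j^0\Pi=\delta_{j0}\Phi, \tag{B1}$$

where $\delta_{jk}$ is the Kronecker symbol. We write $f_n=\sum_jK_jw_{n-j}$.

**Lemma 1.** *Suppose that in each slot $j\le n$, either Eq. (20) holds or $\Pi^\perp w_j=0$. The inputs $s_j$ may be arbitrary. Let $\|w_j\|\le M$ and $|s_j|\le M$ for all $j<n$.*

*If Eq. (20) holds in slot $n$, then*

$$\|w_n-G\Psi y_{n-N}+Ps_{n-N}\|\le\kappa\varepsilon M,\qquad \|f_n-G\Psi y_{n-N}\|\le\kappa\varepsilon M. \tag{B2}$$

*In either case, if $M\ge\max(1,\|w_n\|)$, then*

$$|r_n-y_n|\le\kappa\varepsilon M. \tag{B3}$$

*Proof.* The ideal operators have no output outside the window, so $\|\Pi^\perp w_j\|\le\varepsilon M$ for all $j\le n$. By Eq. (B1), the first difference in Eq. (B2) equals

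$$\sum_jK_j^0\Pi^\perp w_{n-j}+\sum_j\big[(K_j-K_j^0)w_{n-j}-(U_j-U_j^0)s_{n-j}\big].$$

Its norm is at most $(\sum_j\|K_j^0\|+1)\varepsilon M$. The second difference is the same expression without the $U$ terms. Likewise,

$$r_n-y_n=\sum_jC_j^0\Pi^\perp w_{n-j}+\sum_j(C_j-C_j^0)w_{n-j}-\theta,$$

which gives Eq. (B3). ∎

*Proof of Theorem 2(a).* The bounds hold for $n<N$. Suppose that they hold before a slot $n\ge N$, and apply Lemma 1 with $M=R$. Consider one component $y$ of $y_{n-N}$ and its symbol $s$.

If $s=\mathrm{sgn}\,y$, then $|Gy-s|\le1$, because $G|y|\le2$. Otherwise Eq. (B3) gives $|y|\le\kappa\varepsilon R$, and so $|Gy-s|\le1+2\kappa\varepsilon R$. Applying $\Phi$ to Eq. (B2) and using Eq. (23),

$$|y_n|\le1+(2+\|\Phi\|)\kappa\varepsilon R\le2/G .$$

Equation (B2) also gives $\|w_n\|\le2\|\Psi\|+\|P\|+\kappa\varepsilon R\le R$. This closes the induction. ∎

*Proof of Theorem 2(b).* Here $O(\varepsilon)$ denotes a term bounded uniformly in $n$ and $N$. For $n\ge N$, Eq. (B2) and part (a) give

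$$s_{n-N}=Gy_{n-N}-y_n+O(\varepsilon),\qquad \hat b_n=Gy_n-y_{n-N}+O(\varepsilon).$$

For $n\ge2N$, it follows that

$$\hat b_{n-N}-G^{-1}\hat b_n=s_{n-N}-G^{-1}s_{n-2N}+O(\varepsilon).$$

Subtracting this from Eq. (14),

$$\xi_n-s_{n-N}=G^{-1}(\xi_{n-N}-s_{n-2N})+O(\varepsilon).$$

Since $G>1$, the claim follows. ∎

## Appendix C: Lyapunov Spectrum and Basis Functions

Choose $\beta<1$ such that $\sum_j\beta^{-j}(\|K_j\|+\|U_j\|+\|C_j\|)<\infty$. The state at time $n$ is the history

$$x_n=(w_n,w_{n-1},\dots;\ s_{n-1},s_{n-2},\dots).$$

We give an entry of age $j$ the weight $\beta^j$ and use the weighted supremum norm. On this Banach space, Eqs. (20) and (21) read

$$x_{n+1}=Ax_n+Bs_n,\qquad s_n=\mathrm{sgn}(\mathcal Cx_n-\theta), \tag{C1}$$

with bounded linear operators $A$, $B$ and $\mathcal C$.

The operator $A$ is the sum of a shift of norm $\beta$ and a compact operator that creates the newest entry. By the analytic Fredholm theorem, its spectrum in $|\lambda|>\beta$ consists of isolated eigenvalues of finite algebraic multiplicity. These are the multipliers in question.

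*Proof of Theorem 2(c).* We first locate the multipliers. An eigenvector with $|\lambda|\ge1$ has zero symbol entries. It corresponds to a solution $w_n=\lambda^n\phi$ of Eq. (20) with $s=0$ and $\phi\ne0$. Let $y=\Phi\phi$. Equation (B2) at $n=0$ gives

$$\|\phi-G\lambda^{-N}\Psi y\|\le\kappa\varepsilon\|\phi\| .$$

Since $\kappa\varepsilon\le\frac12$, we get $\|\phi\|\le2G|\lambda|^{-N}\|\Psi\||y|$, and in particular $y\ne0$. Applying $\Phi$,

$$|1-G\lambda^{-N}|\,|y|\le\eta\,G|\lambda|^{-N}|y| .$$

Hence $|\lambda^N-G|\le\eta G$, and $|\lambda|>1$ by Eq. (24). The state space therefore splits into a stable subspace $E^s$ and a finite-dimensional unstable subspace $E^u$.

To count the multipliers, we show that a bounded solution of Eq. (20) with $s=0$ vanishes in each of two cases:

1. It starts from a seed of any size and is defined for all later times.
2. It is defined for $n\le0$ and has $y_n=0$ for $-N<n\le0$.

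Let $Y=\sup|y_n|$ and $M=\sup\|w_n\|$. In both cases Eq. (B2), together with the form of the seed in case 1, gives $M\le G\|\Psi\|Y+\kappa\varepsilon M$. Thus $M\le2G\|\Psi\|Y$. Each $y_n$ either vanishes by assumption or satisfies

$$G|y_n|\le|y_{n+N}|+\|\Phi\|\kappa\varepsilon M\le Y+\eta GY .$$

So $G(1-\eta)Y\le Y$. By Eq. (24), $Y=0$, and hence $M=0$.

Let $V$ be the $2N$-dimensional space of histories at time $N-1$ that consist of a seed and zero symbols. Case 1 shows that $V\cap E^s=\{0\}$, so $\dim E^u\ge2N$. Every element of $E^u$ has a bounded backward orbit with zero symbol entries. By case 2, it is determined by its last $N$ amplitudes, so $\dim E^u\le2N$. ∎

*Proof of Theorem 2(d).* Let $\mathcal P_s,\mathcal P_u$ be the spectral projections, and let $A_u$ be the restriction of $A$ to $E^u$. The orbit is bounded by part (a). Solving Eq. (C1) forward on $E^s$ and backward on $E^u$, with $n_0=N-1$, gives

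$$x_n=A^{n-n_0}\mathcal P_sx_{n_0}+\sum_{m=n_0}^{n-1}A^{n-1-m}\mathcal P_sBs_m-\sum_{m\ge n}A_u^{\,n-1-m}\mathcal P_uBs_m .$$

The first term decays exponentially. The coefficient of $s_m$ depends only on $n-m$ and decays exponentially in $|n-m|$. The newest entry of $x_n$ is $w_n$, which proves the claim. ∎

## Appendix D: Entropy of the Symbolic Dynamics

Put $d=2N$, identify $E^u$ with Euclidean $\mathbb R^d$, and note that $e^h=|\det A_u|$. Equation (26) follows from Theorem 2(c).

The first $N-1$ symbols divide the seeds into finitely many sets. On each set, $x_{N-1}$ depends affinely on the seed and lies in a bounded part of a translate of $V$. It suffices to estimate each set separately, and we reset the time origin to $N-1$. Constants below may depend on $N$.

The projection $\mathcal P_u$ maps $V$ isomorphically onto $E^u$. The powers of $A$ on $E^s$ and of $A_u^{-1}$ are bounded. Hence there is a constant $c_1$ such that

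$$\|x\|\le c_1\|\mathcal P_ux\|\qquad\text{for all }x\in A^nV,\ n\ge0. \tag{D1}$$

**Lower bound.** Suppose that two initial states $x,x'$ produce the same word of length $n$. Their difference at time $n$ is $A^n(x-x')$, and it is uniformly bounded by Theorem 2(a). Thus $\mathcal P_u(x-x')$ lies in the image of a fixed ball under $A_u^{-n}$. The seeds that produce any one word therefore occupy a volume of at most a constant times $e^{-nh}$. For a bounded density,

$$\pi_n\le c_2\,e^{-nh}. \tag{D2}$$

**Upper bound.** We first show that a small set produces only polynomially many words.

**Lemma 2.** *For each $\ell$ there is a number $\rho_\ell>0$ with the following property. Any set of diameter at most $\rho_\ell$, lying in any $d$-dimensional affine subspace, produces at most $(2\ell+1)^d$ words of length $\ell$.*

*Proof.* At step $k<\ell$, the input of comparator $i$ is $F_{k,i}(x)+\omega$, where

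$$F_{k,i}(x)=(\mathcal CA^kx-\theta)^{(i)},\qquad \omega=\sum_{j<k}\big(\mathcal CA^{k-1-j}Bs_j\big)^{(i)} .$$

The function $F_{k,i}$ does not depend on the symbols. The offset $\omega$ ranges over a finite set $O_{k,i}$ that does not depend on $x$.

Let $\gamma>0$ be smaller than every gap between distinct elements of any one set $O_{k,i}$. Choose $\rho_\ell$ so that $\|\mathcal CA^k\|\rho_\ell<\gamma$ for all $k<\ell$. On the given set, $F_{k,i}$ then varies by less than $\gamma$. Consequently, for each pair $(k,i)$, at most one offset $\omega\in O_{k,i}$ makes $\mathrm{sgn}(F_{k,i}+\omega)$ nonconstant.

This selects at most $2\ell$ affine functions. By induction on $k$, their signs determine the word: the earlier symbols fix the offset, and that offset either is the selected one or gives a constant sign.

Finally, $2\ell$ hyperplanes divide $\mathbb R^d$ into at most $\sum_{j\le d}\binom{2\ell}{j}\le(2\ell+1)^d$ open cells. The convention $\mathrm{sgn}\,0=1$ does not increase the count. Indeed, choose one point for each sign pattern and add a small positive constant to every function, which makes all these patterns strict. ∎

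Fix $\ell$, and cover $E^u$ by a grid of cubes of side $\rho=\rho_\ell/(c_1\sqrt d)$. A *piece at time $n$* is a subset of a translate of $A^nV$ whose projection lies in one cube. By Eq. (D1), its diameter is at most $\rho_\ell$. It therefore produces at most $(2\ell+1)^d$ words in the next $\ell$ steps.

For each such word, the corresponding points are mapped into a translate of $A^{n+\ell}V$. Their projections lie in a translate of $A_u^\ell\mathcal Q$, where $\mathcal Q$ is a cube of the grid.

Let $c_3=\sup_{k\ge0}\|A_u^{-k}\|$. Every grid cube that meets this translate lies in its $\rho\sqrt d$-neighborhood. That neighborhood is contained in the image under $A_u^\ell$ of a cube of side $\rho(1+2c_3\sqrt d)$. Comparing volumes, the translate meets at most $c_4e^{\ell h}$ grid cubes, where $c_4=(1+2c_3\sqrt d)^d$ does not depend on $\ell$.

Each piece thus yields at most $(2\ell+1)^dc_4e^{\ell h}$ pieces at time $n+\ell$, each labeled by a word. Finitely many pieces cover the initial states. Iterating,

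$$\limsup_{n\to\infty}\frac{\ln\mathcal W_n}{n}\le h+\frac{d\ln(2\ell+1)+\ln c_4}{\ell}.$$

Letting $\ell\to\infty$ bounds this upper limit by $h$. Since $-\ln\pi_n\le H_n\le\ln\mathcal W_n$, Eq. (D2) now gives Eq. (25). This proves Theorem 2(e). ∎
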